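\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gauge groups of rank one boundary weight doubles]{Contractive cocycles and the gauge groups of rank one boundary weight doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Jankowski and Markiewicz: if $\phi(A)=\rho(A)I$ for a state $\rho$ of $M_n(\C)$, and $\nu$ is a type II Powers weight given by a single vector, then the E$_0$-semigroup induced by $(\phi,\nu)$ has gauge group $\R\times\R\times(U_\rho/\T)$, where $U_\rho$ is the group of unitaries preserving $\rho$. The proof treats all contractive local flow cocycles at once and recovers their multiplication from their matrix order, so that the theory of hyper-maximal corners is not needed. The semigroup formed by these cocycles is determined along the way.
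\end{abstract}
\maketitle

\section{Introduction}

By an E$_0$-semigroup we mean a semigroup $\{\beta_t\}_{t\geq0}$ of normal unital $*$-endomorphisms of $B(H)$, with $H$ separable, which depends weak-$*$ continuously on $t$. These semigroups are studied up to cocycle conjugacy, and their first invariants, the type and the index, are read off from their units. The general theory can be found in Arveson's book~\cite{arv-monograph}. A semigroup of type II$_0$ has essentially one unit, so finer invariants are needed in that class.

One of these is the gauge group, the group of local unitary cocycles. Arveson~\cite{arv-analogues} computed it in the type I case, where the contractive local cocycles were later studied by Bhat~\cite{bhat-cocycles}. Type II examples became accessible through the CP-flows of Powers~\cite{powers-CPflows}, which Alevras, Powers and Price~\cite{APP} used to analyze the cocycles of the semigroups arising from boundary weights over $\C$. Jankowski~\cite{jankowski1} then constructed semigroups of type II$_0$ from boundary weight doubles $(\phi,\nu)$, where $\phi$ is a unital $q$-positive map of $M_n(\C)$ and $\nu$ is a type II Powers weight. When $\phi(A)=\rho(A)I$ for a state $\rho$ and $\nu$ is given by a single vector, Jankowski and Markiewicz~\cite[Theorem~6.9]{JM} found an explicit isomorphism $g\mapsto C_g$ from $G_\rho=\R\times(U_\rho/\T)$ onto the group of local unitary flow cocycles. The gauge group is therefore $\R\times G_\rho$.

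Their proof, which is the only one we know of, is organized around hyper-maximal corners. Unitary cocycles are identified with hyper-maximal flow corners \cite[Theorem~4.60]{powers-CPflows}, and these with hyper-maximal $q$-corners \cite[Proposition~4.6]{jankowski1}, which are classified in \cite[Theorems~3.8 and~3.9]{jankowski2}. The group law is then verified separately, using a theory of generalized Schur maps \cite[Section~3]{JM} and the invertible $q$-pure maps of \cite[Theorem~6.11]{jankowski1}. Hyper-maximal corners are also the tool used in the later classification results of Jankowski, Markiewicz and Powers~\cite{JMP1, JMP2}.

In this paper we prove the theorem without any of these results, and without the notion of hyper-maximality. We enlarge $G_\rho$ to a $*$-semigroup $\Sigma_\rho$ which parametrizes the \emph{contractive} local flow cocycles. A single formula produces the cocycles $C_g$, for $g\in\Sigma_\rho$, and shows that the matrices $(C_{g_i^*g_j})$ are positive. In particular $C_g^*C_g\leq C_{g^*g}$. A Schwarz inequality for the inverse correspondence runs the other way, and this forces
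$$
C_g^*C_h=C_{g^*h}\qquad\text{for all } g,h\in\Sigma_\rho .
$$
This one identity gives the group law and also tells us which cocycles are unitary.

The paper is arranged as follows. In Section~2 we state the results that we quote, all of which are also used in \cite{JM}: the existence of minimal flow dilations, the two basic correspondences of Powers, and the fact that our semigroups are of type II$_0$. In Section~3 we translate positive matrices of cocycles into $q$-positive maps. The passage from corners to maps of $M_n(\C)$ goes back to \cite[Proposition~4.6]{jankowski1} and \cite[Theorem~6.1]{JM}; here it is read directly from the resolvent.

In Section~4 we compute the gauge group. Lemma~\ref{all} is one half of Jankowski's classification of $q$-corners, in coordinate-free form. The devices in its proof (an idempotent limit, equality in the Cauchy--Schwarz inequality, and the use of a singular matrix) appear in his treatment of faithful states in \cite{jankowski2}, and we rearrange them so that all states are covered at once. The detection of products by positive $3\times3$ matrices is taken from \cite{walter, APP, JM}. The use of two opposite Schwarz inequalities is modeled on Choi's theorem that a unital complete order isomorphism of C$^*$-algebras is multiplicative~\cite{choi}.

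\section{Preliminaries}

We write $\iota$ for the identity map of a matrix algebra. A matrix $(\theta_{ij})$ of linear maps always acts entry by entry, sending $(A_{ij})$ to $(\theta_{ij}(A_{ij}))$.

\subsection{CP-flows and local cocycles}
Let $H=K\otimes L^2(0,\infty)$ with $K$ separable, and let $S_t$ denote the right shift on any space of this form. A \emph{CP-flow} over $K$ is a weak-$*$ continuous semigroup $\alpha$ of normal completely positive contractions of $B(H)$ such that $\alpha_t(A)S_t=S_tA$. We write $\alpha'\leq\alpha$ when every $\alpha_t-\alpha'_t$ is completely positive.

A unital CP-flow $\alpha$ has a \emph{minimal flow dilation} (\cite{bhat} and \cite[Lemma~4.50]{powers-CPflows}). This consists of an E$_0$-semigroup $\alpha^d$ which is itself a CP-flow, and an isometry $W$ intertwining the shifts, such that
$$
\alpha_t^d(WW^*)\geq WW^*,\qquad \alpha_t(A)=W^*\alpha_t^d(WAW^*)W,
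$$
and the range of $W$ is cyclic for the algebra generated by the operators $\alpha_t^d(WAW^*)$.

\begin{defn}
A \emph{local cocycle} is a strongly continuous family of contractions $C_t$ in the commutant of the range of $\alpha^d_t$, with $C_0=I$ and $C_{t+r}=C_t\alpha_t^d(C_r)$. It is a \emph{flow} cocycle if $C_tS_t=S_t$ for all $t$. We denote the set of local flow cocycles by $\cC$, and the group of its unitary elements by $G_{flow}(\alpha^d)$. The \emph{gauge group} $G(\alpha^d)$ consists of all unitary local cocycles.
\end{defn}

Products, adjoints and inequalities of cocycles, and of matrices of cocycles, are understood pointwise in $t$. The set $\cC$ is closed under products and adjoints. Indeed, locality preserves the cocycle identity, and a contraction has the same fixed vectors as its adjoint. Moreover $C^*$ is strongly continuous, because
$\|(C_{t+r}^*-C_t^*)\xi\|^2\leq2\re(\xi,\alpha_t^d(I-C_r)\xi)$,
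which tends to $0$ with $r$, locally uniformly in $t$. For $C\in\cC$ and $A\in B(H)$ we put
$$
\sigma^C_t(A)=W^*C_t\,\alpha^d_t(WAW^*)W .
$$
The first result of Powers that we need is \cite[Theorem~4.59]{powers-CPflows}.

\begin{thm}\label{cocycles}
Let $\alpha$ be a unital CP-flow over $K$ and let $m\geq1$. Then $(C_{ij})\mapsto(\sigma^{C_{ij}})$ is a bijection from the positive $m\times m$ matrices with entries in $\cC$ onto the CP-flows over $K^m$ of the form $(\theta^{ij})$ with $\theta^{ii}\leq\alpha$ for all $i$.
\end{thm}

The \emph{resolvent} of a weak-$*$ continuous semigroup $\sigma$ of normal contractions of $B(H)$ is $R_\sigma=\int_0^\infty e^{-t}\sigma_t\,dt$. Since $\sigma$ is the dual of a C$_0$-semigroup, it is determined by $R_\sigma$, and a normal bounded map which commutes with $R_\sigma$ commutes with every $\sigma_t$.

\subsection{Boundary weight maps}
From now on $K=\C^N$. Let $\Lambda$ be multiplication by $e^{-y}$ on $L^2(0,\infty)$, and let $Q$ be multiplication by $(1-e^{-y})^{1/2}$ on $H$, for any $N$. Put
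$$
\fa(H)=QB(H)Q,\qquad E_t=S_tS_t^*,\qquad \Gamma(A)=\int_0^\infty e^{-t}S_tAS_t^*\,dt .
$$
The map $\Gamma$ is positive and $\Gamma(I)=Q^2$, so its range lies in $\fa(H)$.

A \emph{boundary weight} is a linear functional $\omega$ on $\fa(H)$ for which $Z\mapsto\omega(QZQ)$ is normal on $B(H)$. Its truncations $\omega_t(A)=\omega(E_tAE_t)$, $t>0$, are normal on $B(H)$, and they converge to $\omega$ pointwise on $\fa(H)$ as $t\to0$. A \emph{boundary weight map} is a map $\omega:\fa(H)\to M_N(\C)$ whose entries are boundary weights. (Powers works with the preduals of these maps.)

\begin{defn}
A boundary weight map $\omega$ is \emph{$q$-positive} if $Z\mapsto\omega(QZQ)$ is a completely positive contraction and, for every $t>0$, the map $J_t(Y)=Y+\omega_t(Y\otimes\Lambda)$ of $M_N(\C)$ is invertible and $\pi_t=J_t^{-1}\omega_t$ is a completely positive contraction. The family $\{\pi_t\}$ is called the \emph{generalized boundary representation}.
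\end{defn}

The second result of Powers combines \cite[Theorems~4.17, 4.20, 4.23 and~4.27]{powers-CPflows}; a summary is given in \cite[Section~2.2]{JMP1}.

\begin{thm}\label{flows}
The formula
$$
R_\alpha(A)=\Gamma(A)+\omega(\Gamma(A))\otimes\Lambda,\qquad A\in B(H),
$$
defines a bijection between the CP-flows $\alpha$ over $\C^N$ and the $q$-positive boundary weight maps $\omega$. If $\alpha$ and $\alpha'$ have generalized boundary representations $\pi_t$ and $\pi'_t$, then $\alpha'\leq\alpha$ if and only if $\pi_t-\pi'_t$ is completely positive for all $t>0$.
\end{thm}

The following uniqueness statement is standard (compare \cite[Proposition~2.11]{JM}).

\begin{lem}\label{unique}
A boundary weight $\omega$ which vanishes on the range of $\Gamma$ is zero.
\end{lem}
\begin{proof}
Let $t>0$ and $A\in E_tB(H)E_t$. The operators
$$
\varepsilon^{-1}\Gamma(A-e^{-\varepsilon}S_\varepsilon AS_\varepsilon^*)=\varepsilon^{-1}\int_0^\varepsilon e^{-r}S_rAS_r^*\,dr
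$$
lie in $E_tB(H)E_t$ and converge weak-$*$ to $A$ as $\varepsilon\to0$. Hence the normal functional $\omega_t$ is zero for every $t>0$, and so $\omega=0$.
\end{proof}

\subsection{Boundary weight doubles}
We fix a type II Powers weight given by a single vector. This is a boundary weight $\nu$ on $\fa(L^2(0,\infty))$ which is unbounded for the operator norm and satisfies
\begin{equation}\label{pure}
\nu(QZQ)=(f,Zf),\qquad Z\in B(L^2(0,\infty)),
\end{equation}
for a unit vector $f$. For any $N$, we write $\Omega_\nu=\iota\otimes\nu:\fa(H)\to M_N(\C)$ and $\Omega_{\nu_t}=\iota\otimes\nu_t$. A linear map $\psi$ of $M_N(\C)$ is \emph{$q$-positive} if
$$
\psi^{(s)}=s\,\psi\,\big(\iota+(s-1)\psi\big)^{-1}
$$
exists and is completely positive for every $s\geq1$. Our normalization is such that $\psi^{(1)}=\psi$, and $\psi^{(s)}$ is unital when $\psi$ is. If $\psi=(\gamma_{ij})$, then $\psi^{(s)}=(\gamma_{ij}^{(s)})$. The next lemma is the computation of \cite[Proposition~3.2]{jankowski1}.

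\begin{lem}\label{double}
If $\psi\Omega_\nu$ is $q$-positive, then so is $\psi$, and the generalized boundary representation of $\psi\Omega_\nu$ is
\begin{equation}\label{pi}
\pi_t=s^{-1}\psi^{(s)}\Omega_{\nu_t},\qquad\text{where } s=1+\nu_t(\Lambda).
\end{equation}
Conversely, if $\psi$ is $q$-positive and $\psi^{(s)}(I)\leq I$ for all $s\geq1$, then $\psi\Omega_\nu$ is $q$-positive.
\end{lem}
\begin{proof}
For $\omega=\psi\Omega_\nu$ we have $J_t=\iota+(s-1)\psi$, which gives \eqref{pi}. Since $\nu_t(I-\Lambda)\leq1$, we have $\|\nu_t\|=\nu_t(I)\leq s$. Thus $s^{-1}\Omega_{\nu_t}$ is a completely positive contraction, and the converse statement follows. As $\nu$ is unbounded, the same inequality shows that the continuous function $s=1+\int_t^\infty|f(y)|^2(e^y-1)^{-1}dy$ of $t$ is unbounded, so it takes every value in $(1,\infty)$. For these values $\psi^{(s)}$ is a positive multiple of the map $Y\mapsto\pi_t(Y\otimes I)$. This proves the first statement, the case $s=1$ following by continuity.
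\end{proof}

For a linear map $\psi$ of $M_N(\C)$, let
$$
R[\psi](A)=\Gamma(A)+\psi\big(\Omega_\nu(\Gamma(A))\big)\otimes\Lambda .
$$
Since $\Gamma$ and $\Omega_\nu$ act entry by entry, $R[(\gamma_{ij})]=(R[\gamma_{ij}])$. Also $R[\psi]$ determines $\psi$, because
\begin{equation}\label{constants}
R[\psi](Y\otimes I)=Y\otimes(I-\Lambda)+\psi(Y)\otimes\Lambda .
\end{equation}
If $\phi$ is a unital $q$-positive map of $M_n(\C)$, the CP-flow \emph{induced by the boundary weight double} $(\phi,\nu)$ is the CP-flow $\alpha$ with $R_\alpha=R[\phi]$. It is unital, and $\alpha^d$ is of type II$_0$ \cite[Corollary~3.3]{jankowski1}. In particular, every strongly continuous semigroup of isometries $V_t$ satisfying $\alpha_t^d(A)V_t=V_tA$ has the form $V_t=e^{irt}S_t$ with $r\in\R$.

\section{Positive matrices of local flow cocycles}

In this section $\phi$ is any unital $q$-positive map of $M_n(\C)$, and $\alpha$ is induced by $(\phi,\nu)$. We attach a linear map of $M_n(\C)$ to each cocycle, in a way that respects positivity of matrices in both directions.

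\begin{prop}\label{dictionary}
For each $C\in\cC$ there is a unique linear map $\gamma_C$ of $M_n(\C)$ such that $R_{\sigma^C}=R[\gamma_C]$. The assignment $C\mapsto\gamma_C$ is injective, $\gamma_I=\phi$, and the following hold.
\begin{enumerate}[(i)]
\item If $(C_{ij})$ is a positive matrix with entries in $\cC$, then $(\gamma_{C_{ij}})$ is $q$-positive.
\item If $(\gamma_{ij})$ is $q$-positive and $\phi^{(s)}-\gamma_{ii}^{(s)}$ is completely positive for all $i$ and all $s\geq1$, then $\gamma_{ij}=\gamma_{C_{ij}}$ for some positive matrix $(C_{ij})$ with entries in $\cC$.
\item If $C\leq D$, then $\gamma_C(I)\leq\gamma_D(I)$.
\end{enumerate}
\end{prop}
\begin{proof}
The matrix $\left(\begin{smallmatrix}I&C\\C^*&I\end{smallmatrix}\right)$ is positive, so by Theorem~\ref{cocycles}
$$
\Theta=\begin{pmatrix}\alpha&\sigma^C\\ \sigma^{C^*}&\alpha\end{pmatrix}
$$
is a CP-flow over $\C^{2n}$. Let $\omega$ be its boundary weight map. Evaluating $R_\Theta$ at the diagonal operators $I\otimes A$, for $A\in B(L^2(0,\infty))$, we get $\omega(I\otimes\Gamma(A))=\nu(\Gamma(A))I$. By Lemma~\ref{unique}, $\omega(I\otimes T)=\nu(T)I$ for all $T\in\fa(L^2(0,\infty))$.

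Let $P$ be the projection onto $\C f$. By \eqref{pure}, the completely positive map $Z\mapsto\omega(QZQ)$ vanishes at $I\otimes(I-P)$. By the Schwarz inequality, its value at $Z$ therefore depends only on
$$
(I\otimes P)Z(I\otimes P)=\Omega_\nu(QZQ)\otimes P .
$$
Hence $\omega=\psi\Omega_\nu$ and $R_\Theta=R[\psi]$ for some linear map $\psi$ of $M_{2n}(\C)$. It follows that $R_{\sigma^C}=R[\gamma_C]$, where $\gamma_C(Y)$ is the upper right block of $\psi\left(\begin{smallmatrix}0&Y\\0&0\end{smallmatrix}\right)$. Uniqueness follows from \eqref{constants}, and $\gamma_I=\phi$ because $\sigma^I=\alpha$. The map $\gamma_C$ determines $\sigma^C$ and hence $\Theta$, so it determines $C$ by Theorem~\ref{cocycles}.

(i) Let $\psi=(\gamma_{C_{ij}})$. The CP-flow $(\sigma^{C_{ij}})$ has resolvent $R[\psi]$, so its boundary weight map is $\psi\Omega_\nu$ by Lemma~\ref{unique}. Now apply Lemma~\ref{double}.

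(ii) The map $\psi=(\gamma_{ij})$ satisfies $\psi^{(s)}(I)\leq I$. By Lemma~\ref{double} and Theorem~\ref{flows}, there is a CP-flow with resolvent $R[\psi]=(R[\gamma_{ij}])$. The projection onto each block commutes with this resolvent, and hence with the flow, which thus has the form $(\theta^{ij})$. The CP-flow $\theta^{ii}$ has boundary weight map $\gamma_{ii}\Omega_\nu$, so $\theta^{ii}\leq\alpha$ by \eqref{pi} and Theorem~\ref{flows}. Theorem~\ref{cocycles} now provides $(C_{ij})$.

(iii) We have $\sigma_t^C(I)=W^*C_tW\leq W^*D_tW=\sigma_t^D(I)$. Integrate against $e^{-t}$ and use \eqref{constants}.
\end{proof}

\section{Gauge group in the rank one case}

Let $\rho$ be a state of $M_n(\C)$, not necessarily faithful, and let $\phi(A)=\rho(A)I$. These are exactly the unital $q$-positive maps of rank one, and they satisfy $\phi^{(s)}=\phi$. Write $\rho(A)=\tr(\Delta A)$, and let $K_\rho\subseteq\C^n$ be the range of $\Delta$.

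\begin{defn}
Let $V_\rho$ be the set of contractions $X\in M_n(\C)$ which commute with $\Delta$ and restrict to unitaries of $K_\rho$. Let $\Sigma_\rho$ be the set of pairs $[z,X]$, where $z\in\C$, $\re z\geq0$, and $X\in V_\rho$ is taken up to a scalar of modulus one. This is a $*$-semigroup with identity $e=[0,I]$ under the operations
$$
[z,X][w,Y]=[z+w,XY],\qquad [z,X]^*=[\bar z,X^*].
$$
Let $U_\rho$ be the group of unitaries which commute with $\Delta$, and let $G_\rho=\R\times(U_\rho/\T)$. We identify the class of $(x,X)$ in $G_\rho$ with $[ix,X]$, so that
\begin{equation}\label{unitaries}
G_\rho=\{g\in\Sigma_\rho: g^*g=gg^*=e\}.
\end{equation}
\end{defn}

If $X\in V_\rho$, then $\Delta X^*X=\Delta$, so $\rho(X^*XA)=\rho(A)$ for all $A$. In particular $A\mapsto\rho(X^*A)X$ is idempotent. For $g=[z,X]\in\Sigma_\rho$ we define
\begin{equation}\label{gamma}
\gamma_g(A)=\frac{1}{1+z}\,\rho(X^*A)X,\qquad\text{so that}\qquad\gamma_g^{(s)}(A)=\frac{s}{s+z}\,\rho(X^*A)X .
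\end{equation}
The range of $\gamma_g$ and its nonzero eigenvalue determine $g$. We first show that each $\gamma_g$ comes from a cocycle.

\begin{lem}\label{exist}
For each $g\in\Sigma_\rho$ there is a unique $C_g\in\cC$ with $\gamma_{C_g}=\gamma_g$. We have $C_e=I$, and the matrix $(C_{g_i^*g_j})$ is positive for all $g_1,\dots,g_m\in\Sigma_\rho$.
\end{lem}
\begin{proof}
Write $g_i=[z_i,X_i]$. Since $X_j^*$ commutes with $\Delta$, we have $\rho(X_j^*X_iA)=\rho(X_iAX_j^*)$, and therefore
$$
\gamma^{(s)}_{g_i^*g_j}(A_{ij})=\int_0^\infty se^{-sr}\,(e^{-rz_i}X_i)^*\,\phi(X_iA_{ij}X_j^*)\,(e^{-rz_j}X_j)\,dr .
$$
As a function of the matrix $(A_{ij})$, the integrand is completely positive: it conjugates by $\diag(X_i)$, applies $\phi$ to each entry, and conjugates by another block diagonal matrix. Thus $(\gamma_{g_i^*g_j})$ is $q$-positive. On the diagonal,
$$
\big(\phi-\gamma^{(s)}_{g_i^*g_i}\big)(A)=\rho(A)\Big(I-\frac{s}{s+2\re z_i}\,X_i^*X_i\Big)
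$$
is completely positive as well. By Proposition~\ref{dictionary}(ii), there is a positive matrix $(C_{ij})$ with $\gamma_{C_{ij}}=\gamma_{g_i^*g_j}$. The case $(g_1,g_2)=(e,g)$ shows that $C_g$ exists. The remaining assertions follow because $C\mapsto\gamma_C$ is injective and $\gamma_e=\phi$.
\end{proof}

For $g\in G_\rho$ this is the cocycle called $C_g$ in \cite{JM}. Indeed, that cocycle is defined by requiring its corner to be the upper right entry of the CP-flow with boundary weight map $\left(\begin{smallmatrix}\phi&\gamma_g\\ \gamma_{g^*}&\phi\end{smallmatrix}\right)\Omega_\nu$, and this entry has resolvent $R[\gamma_g]$.

Next we show that we have missed at most one cocycle.

\begin{lem}\label{all}
If $C\in\cC$ and $\gamma_C\neq0$, then $C=C_g$ for some $g\in\Sigma_\rho$.
\end{lem}
\begin{proof}
Let $\gamma=\gamma_C$. By Proposition~\ref{dictionary}(i), applied to $\left(\begin{smallmatrix}I&C\\C^*&I\end{smallmatrix}\right)$, each $\gamma^{(s)}$ is the upper right entry of a unital completely positive map with diagonal entries $\phi$. The Schwarz inequality at $\left(\begin{smallmatrix}0&A\\0&0\end{smallmatrix}\right)$ and at its adjoint gives
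\begin{equation}\label{schwarz}
\|\gamma^{(s)}(A)\|^2\leq\min\{\rho(A^*A),\,\rho(AA^*)\}.
\end{equation}
So the maps $\gamma^{(s)}$ have a limit point $L$ as $s\to\infty$. It satisfies the same bound, and $\ran L\subseteq\ran\gamma$. Dividing the identity $s\gamma=\gamma^{(s)}+(s-1)\gamma\gamma^{(s)}$ by $s$, we obtain $\gamma=\gamma L=L\gamma$ in the limit. Thus $L$ is a projection onto $\ran\gamma$.

Let $X\in\ran\gamma$ have norm one. Choose a functional $\chi$ with $\|\chi\|=\chi(X)=1$, and put $\ell=\chi\circ L$, so that $\ell(X)=1$. By \eqref{schwarz}, the sesquilinear forms
$$
\rho(A^*B)-\overline{\ell(A)}\,\ell(B)\qquad\text{and}\qquad\rho(BA^*)-\overline{\ell(A)}\,\ell(B)
$$
are positive semidefinite. Both are at most $0$ at $A=B=X$, so $X$ is a null vector for both. By the Cauchy--Schwarz inequality,
$$
\rho(X^*B)=\ell(B)=\rho(BX^*)\qquad\text{for all }B\in M_n(\C).
$$
Hence $X$ commutes with $\Delta$. Taking $B=X$ gives $\rho(I-X^*X)=0$, so $X$ restricts to an isometry of the finite-dimensional space $K_\rho$. Thus $X\in V_\rho$.

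It follows that every nonzero element of $\ran\gamma$ restricts to an invertible operator on $K_\rho$. Given $Y\in\ran\gamma$, there is $c\in\C$ for which $Y-cX$ is singular on $K_\rho$, and then $Y=cX$. Therefore $\ran\gamma=\C X$ and $L(A)=\ell(A)X=\rho(X^*A)X$. Now $\gamma=\gamma L$ is a nonzero multiple of $L$, say $\gamma=(1+z)^{-1}L$. Finally, \eqref{schwarz} with $A=X$ gives $s\leq|s+z|$ for all $s\geq1$, so $\re z\geq0$. Thus $\gamma=\gamma_{[z,X]}$ and $C=C_{[z,X]}$.
\end{proof}

The following identity is the main step.

\begin{prop}\label{product}
For all $g,h\in\Sigma_\rho$ we have $C_g^*C_h=C_{g^*h}$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{exist} to $e,g,h$, and take the Schur complement of the entry $C_e=I$. This gives
$$
\begin{pmatrix}
C_{g^*g}-C_g^*C_g & C_{g^*h}-C_g^*C_h\\
C_{h^*g}-C_h^*C_g & C_{h^*h}-C_h^*C_h
\end{pmatrix}\geq0 .
$$
If a diagonal entry of a positive matrix vanishes, then so does its row. So it suffices to show that the cocycle $D=C_g^*C_g$ equals $C_{g^*g}$, and we already know that $D\leq C_{g^*g}$.

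Write $g=[z,X]$. The matrix $\left(\begin{smallmatrix}I&C_g\\C_g^*&D\end{smallmatrix}\right)$ is positive, so Proposition~\ref{dictionary}(i) yields a completely positive map for each $s\geq1$. Evaluating it at $\left(\begin{smallmatrix}I&X\\X^*&I\end{smallmatrix}\right)\geq0$ and taking the Schur complement, we get
$$
\gamma_D^{(s)}(I)\geq\gamma_g^{(s)}(X)^*\gamma_g^{(s)}(X).
$$
In particular $\gamma_D\neq0$, so $D=C_{[w,Y]}$ for some $[w,Y]\in\Sigma_\rho$ by Lemma~\ref{all}. In terms of the contraction $M=\rho(Y^*)Y$, the inequality reads
\begin{equation}\label{reverse}
\frac{s}{s+w}\,M\geq\frac{s^2}{|s+z|^2}\,X^*X\qquad(s\geq1).
\end{equation}
Letting $s\to\infty$ gives $M\geq X^*X$, and so $\rho(M)=1$. Applying $\rho$ to \eqref{reverse}, we see that $w$ is real and $w\leq2\re z+|z|^2/s$ for all $s\geq1$. Hence $0\leq w\leq2\re z$, and
$$
\gamma_D(I)=\frac{M}{1+w}\geq\frac{X^*X}{1+2\re z}=\gamma_{g^*g}(I).
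$$
The opposite inequality holds by Proposition~\ref{dictionary}(iii), so the two sides are equal. Applying $\rho$ gives $w=2\re z$, and then $M=X^*X$. Since $|\rho(Y^*)|^2=\rho(M)=1$, we conclude that $[w,Y]=[w,M]=g^*g$.
\end{proof}

The theorem of Jankowski and Markiewicz now follows.

\begin{thm}\label{main}
Let $\nu$ be a type II Powers weight of the form \eqref{pure}, let $\rho$ be a state of $M_n(\C)$, and let $\phi(A)=\rho(A)I$. If $\alpha$ is the CP-flow induced by $(\phi,\nu)$ and $\alpha^d$ is its minimal flow dilation, then $g\mapsto C_g$ is a group isomorphism of $G_\rho$ onto $G_{flow}(\alpha^d)$, and
$$
G(\alpha^d)\simeq\R\times G_\rho=\R\times\R\times(U_\rho/\T).
$$
Moreover, $g\mapsto C_g$ is an injective $*$-homomorphism of $\Sigma_\rho$ into $\cC$ whose image omits exactly one element.
\end{thm}
\begin{proof}
The map $g\mapsto C_g$ is injective because $\gamma_g$ determines $g$. Proposition~\ref{product} with $h=e$ gives $C_g^*=C_{g^*}$, and then the same proposition gives $C_gC_h=C_{gh}$. By \eqref{unitaries}, $C_g$ is unitary precisely when $g\in G_\rho$.

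By Lemma~\ref{all}, a cocycle $C\in\cC$ lies outside the image precisely when $\gamma_C=0$. By Proposition~\ref{dictionary}, with (ii) applied to the $1\times1$ matrix $(0)$, there is exactly one such cocycle and it is positive. It is not $I$, since $\gamma_I=\phi$, so it is not unitary. Hence $G_\rho$ is mapped isomorphically onto $G_{flow}(\alpha^d)$.

Finally, let $C\in G(\alpha^d)$. Then $C_tS_t$ is a strongly continuous semigroup of isometries intertwining $\alpha^d$. As $\alpha^d$ is of type II$_0$, there is a unique $r\in\R$ with $C_tS_t=e^{irt}S_t$, that is, a unique $r$ for which $e^{-irt}C_t$ is a flow cocycle. The scalar cocycles $e^{irt}$ are central, so $G(\alpha^d)\simeq\R\times G_{flow}(\alpha^d)$.
\end{proof}

\end{document}
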